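\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\vort}{\boldsymbol{\omega}_\mu}
\newcommand{\gr}{\boldsymbol{\nabla}}
\newcommand{\grb}{\overline{\boldsymbol{\nabla}}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\pb}{\bar\partial}
\newcommand{\ta}{\mathrm{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\op}[2]{[\![#1]\!]_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
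\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{roughone}{Theorem~\ref{thm:main} (Rough statement)}
\newtheorem*{roughtwo}{Theorem~\ref{thm:opt} (Rough statement)}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Free-surface Euler equations over large topography]{Large-time existence for the free-surface Euler equations with vorticity, density variations and large topography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R35, 76B03, 76B15}
\keywords{Euler equations, free surface, topography, vorticity, density variations, large time}

\begin{abstract}
We consider the incompressible Euler equations between a free surface and a non-flat bottom, with vorticity and variable density. Let $\epsilon$ be the size of the initial velocity and surface elevation, $\epsilon\delta$ the size of the density variations, and $\mu$ the shallow water parameter. We prove that Sobolev solutions exist, with uniform bounds, on a time interval of length $T/\max(\epsilon,\sqrt{\epsilon\delta/\mu})$, where $T$ depends neither on these parameters nor on the amplitude of the topography. In particular, rotational flows of constant density over large topography exist on the time scale $1/\epsilon$, which was known for irrotational flows. Using the Rayleigh--Taylor instability, we also show that the uniform bounds do not extend to a longer time scale.
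\end{abstract}
\maketitle

\section{Introduction}
\subsection{Physical setting}
Let $d\in\{1,2\}$. An ideal fluid occupies the domain
\[
\Omega_t=\{(x,z)\in\R^d\times\R:\ -1+\beta b(x)<z<\epsilon\eta_0(t,x)\}.
\]
We use the dimensionless variables of Fradin~\cite{F}, with gravity and the reference density normalized to $1$. The velocity is $\epsilon\mathbf U=\epsilon(V,w)$, the density is $\varrho=1+\epsilon\delta\rho$, and $\mu$ is the square of the aspect ratio. Throughout, $\epsilon,\mu\in(0,1]$ and $\beta,\delta\in[0,1]$. The equations are
\begin{equation}\label{euler}
\left\{\begin{aligned}
\varrho\,(\partial_tV+\epsilon\mathbf U\cdot\nabla_{x,z}V)+\nabla P+\nabla\eta_0&=0,\\
\mu\varrho\,(\partial_tw+\epsilon\mathbf U\cdot\nabla_{x,z}w)+\partial_zP+\delta\rho&=0,\\
\partial_t\rho+\epsilon\mathbf U\cdot\nabla_{x,z}\rho&=0,\\
\nabla\cdot V+\partial_zw&=0,
\end{aligned}\right.\qquad\text{in }\Omega_t,
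\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
P=0,\quad\partial_t\eta_0+\epsilon V\cdot\nabla\eta_0=w\quad\text{at the surface},\qquad w=\beta V\cdot\nabla b\quad\text{at the bottom}.
\end{equation}
Initial data are always divergence free and tangent to the bottom. The scaled vorticity and the Rayleigh--Taylor coefficient are
\[
\vort=\Big(\tfrac1{\sqrt\mu}\partial_zV^\perp-\sqrt\mu\,\nabla^\perp w,\ \nabla^\perp\cdot V\Big),\qquad \ta=1-\epsilon(\partial_zP)_{|z=\epsilon\eta_0},
\]
with the usual simplification when $d=1$.

For irrotational flows of constant density, estimates that are uniform in $\mu$ give the time of existence $T/(\epsilon\vee\beta)$; see~\cite{ASL,Lannes}. The same time was obtained with vorticity in~\cite{CL} for a flat bottom and in~\cite{Mel} for a non-flat one. Fradin~\cite{F} added density variations and obtained the time
\begin{equation}\label{oldtime}
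\frac{T}{\epsilon\vee\beta\vee\frac\delta\mu}.
\end{equation}
The parameter $\beta$ appears because horizontal derivatives do not preserve the bottom boundary condition.

The time $T/\epsilon$ with $\beta=1$ was reached by Bresch and M\'etivier~\cite{BM} for the shallow water equations, and by M\'esognon-Gireau~\cite{MG} for water waves with surface tension. Recently, Fradin and Melinand~\cite{FM} reached it for irrotational gravity waves without surface tension, uniformly in $\mu$. For the system~\eqref{euler}, the question is raised in~\cite[Remarks 1.5 and 1.8]{F}. To our knowledge, the best result with vorticity was the time $T\log(1/\epsilon)$ of~\cite[Corollary 3]{F}, which requires $\delta\le\mu\le\epsilon$ and well-prepared data.

\subsection{First result: large-time existence for~\eqref{euler}}
Let $s\ge4$ be an integer, which is the range considered in~\cite{F}, and let $M,c_*>0$. We assume
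\begin{gather}
|b|_{H^{s+3/2}}\le M,\tag{H.1}\label{H1}\\
1+\epsilon\delta\rho_\ini\ge c_*,\qquad1-\beta b+\epsilon(\eta_0)_\ini\ge c_*,\qquad\ta_\ini\ge c_*,\tag{H.2}\label{H2}\\
\|(V,\sqrt\mu w,\sqrt\mu\rho)_\ini\|_{H^s}+\|(\vort)_\ini\|_{H^{s-1}}+|(\eta_0)_\ini|_{H^s}\le M,\tag{H.3}\label{H3}\\
\|\partial_z\rho_\ini\|_{H^{s-1}}+\epsilon\delta\|\rho_\ini\|_{H^{s-1}}\le M.\tag{H.4}\label{H4}
\end{gather}
The last condition holds if $\rho_\ini$ is bounded in $H^s$; see Remark~\ref{rk:density}. We set
\[
N=\sqrt{\epsilon\delta/\mu},\qquad\lambda=\epsilon\vee N\le\mu^{-1/2}.
\]
The number $N$ is the order of magnitude of the buoyancy frequency. For $\alpha>0$, we measure solutions by
\[
\cM_\alpha=\frac\epsilon\alpha\Big(\|(V,\sqrt\mu w)\|_{H^s(\Omega_t)}+\|\vort\|_{H^{s-1}(\Omega_t)}+|\eta_0|_{H^s}\Big)+\sqrt\mu\|\rho\|_{H^s(\Omega_t)}+\|\partial_z\rho\|_{H^{s-1}(\Omega_t)}.
\]

\begin{roughone}
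Under~\eqref{H1}--\eqref{H4}, the solution of~\eqref{euler}--\eqref{bc} exists, and $\cM_\lambda$ stays bounded, on the interval
\[
\Big[0,\frac{T}{\epsilon\vee\sqrt{\epsilon\delta/\mu}}\Big].
\]
Both $T>0$ and the bound are independent of $\epsilon,\beta,\delta,\mu$.
\end{roughone}

Since $N\le\epsilon\vee\frac\delta\mu$, this improves~\eqref{oldtime} in two ways: $\beta$ disappears, and $\delta/\mu$ is replaced by its geometric mean with $\epsilon$. Over large topography the time is at least $T/\sqrt\epsilon$ if $\delta\le\mu$, and it is $T/\epsilon$ if $\delta\le\epsilon\mu$. There is no loss of derivatives, and the data need not be well prepared.

\begin{remark}\label{rk:density}
Conditions~\eqref{H1}--\eqref{H3} are those of~\cite[Theorem 1]{F}. Condition~\eqref{H4} is not in that statement, but the estimate of the density commutator in the proof of~\cite[Proposition 3.5]{F} uses a bound on $\|\rho\|_{H^s}$, which is stronger. Remark~\ref{rk:necessary} shows that bounds that are uniform in $\mu$ fail on the time scale~\eqref{oldtime} under~\eqref{H1}--\eqref{H3} alone. If only these three conditions hold and $\delta\le\sqrt\mu$, Theorem~\ref{thm:main} applies after replacing $(\delta,\rho)$ by $(\delta/\sqrt\mu,\sqrt\mu\rho)$, and gives the time $T/(\epsilon\vee\sqrt{\epsilon\delta}\,\mu^{-3/4})$. In particular,~\eqref{H4} is irrelevant when $\delta=0$.
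\end{remark}

\begin{remark}
For small $\lambda$, the evolution of the surface is estimated by means of two operators that respect the bottom: the material derivative, and $\cA=\ta G$, where $G$ is the Dirichlet--Neumann operator of the fluid. The use of time derivatives to gain a large time comes from~\cite{BM,MG}. We derive a wave equation for a quantity $m$ built from $\ta$. For constant density and fixed $\mu$, a wave equation on $\ta$ is due to de Poyferr\'e~\cite{dP}, and energies built on $\ta$ and powers of $G$ are used by Ifrim, Pineau, Tataru and Taylor~\cite{IPTT}; see also~\cite{SZ}. What we add is a version with variable density whose source term is quadratic uniformly in $\mu$ and $\beta$, together with the multiplier $(1+\cA)^{s-3}(1+\mu\cA)^s$. This multiplier yields the $H^s$ norm on both sides of the frequency $\mu^{-1/2}$.
\end{remark}

\subsection{Second result: optimality of the time scale}
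\begin{roughtwo}
Let $\epsilon\le N\le\mu^{-1/4}$, so that $\lambda=N$. Over any bottom, for any $T>0$ and for $\mu$ small enough, there are data satisfying~\eqref{H2}--\eqref{H4} uniformly for which, before the time $T/\lambda$, either the solution breaks down or $\cM_\lambda$ exceeds $c_0\sinh T$. Here $c_0>0$ is independent of $T$.
\end{roughtwo}

The case $\delta=\epsilon\mu$ shows that $1/\epsilon$ is optimal in the regime $\delta\le\epsilon\mu$. Optimality refers here to uniform Sobolev bounds; we do not prove that a singularity forms. The proof follows a wave packet in an unstably stratified layer, in the spirit of~\cite{LH}. See~\cite{BCE} for a different instability result in the hydrostatic limit.

\subsection{Plan of the paper}
Section~\ref{sec:straight} rescales the equations, straightens the domain and collects some identities. Section~\ref{sec:main} proves Theorem~\ref{thm:main}: small values of $\lambda$ are treated in Subsections~\ref{ss:pressure}--\ref{ss:energy}, and the remaining values in Subsection~\ref{ss:short}. Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}. Appendix~\ref{app} contains the product, trace and elliptic estimates. From~\cite{F} we use only local well-posedness for fixed parameters.

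\subsection{Notations}
\begin{itemize}
\item We write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $\nu=\sqrt\mu$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d,s,M,c_*$, unless stated otherwise. A constant $C_K$ may also depend on $K$.
\item Double bars denote norms on $\Omega_t$ or on $S=\R^d\times(-1,0)$, and $H^{\tau,0}=L^2_rH^\tau_x$. Single bars denote norms on $\R^d$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\R^d)$ pairing.
\item The traces of $f$ at the surface and at the bottom are $f_+$ and $f_-$. Vectors are written $\bF=(F^h,F^{d+1})$, and $\be$ is the vertical unit vector.
\item With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the space $Y^{\tau,\varsigma}$ has the norm
\[
|f|_{\tau,\varsigma}=|\langle D\rangle^\tau\langle\nu D\rangle^{\varsigma-\tau}f|_{L^2}.
\]
This norm increases with each index, and the dual space is $Y^{-\tau,-\varsigma}$. If $\varsigma\ge\tau$, then $|f|_{\tau,\varsigma}\approx|f|_{H^\tau}+\nu^{\varsigma-\tau}|f|_{H^\varsigma}$.
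\item For an operator $\sT$, $\op{\sT}{\bar\tau}$ is the supremum of its norms on $H^\tau(\R^d)$ for $|\tau|\le\bar\tau$. By the previous item and duality, it controls the norm of $\sT$ on $Y^{\tau,\varsigma}$ for $|\tau|,|\varsigma|\le\bar\tau$, uniformly in $\nu$. For symmetric $\sT$, it is controlled by the norm on $H^{\bar\tau}$, by duality and interpolation.
\item We set $\fP=\langle D\rangle\langle\nu D\rangle^{-1/2}$, a variant of the operator used in~\cite{ASL,Lannes}, and $\fK_c=(1+c\fP^2)^{1/2}$. Uniformly in $\nu$, we have the isomorphisms
\begin{equation}\label{shifts}
\fP,\ \fK_1:\ Y^{\tau,\varsigma}\to Y^{\tau-1,\varsigma-\frac12},\qquad\fK_\mu:\ Y^{\tau,\varsigma}\to Y^{\tau,\varsigma-\frac12}.
\end{equation}
\end{itemize}

\section{Straightening the fluid domain}\label{sec:straight}
\subsection{The change of variables}
Set $B=-1+\beta b$ and
\[
\bu=(v,\nu W)=\epsilon(V,\nu w),\qquad\zeta=\epsilon\eta_0,\qquad\Pi=\epsilon(P+\eta_0),\qquad\theta=\nu N^2\rho,
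\]
so that $\varrho=1+\nu\theta$. Let $\partial_{d+1}=\nu^{-1}\partial_z$ and $\gr=(\nabla,\partial_{d+1})$. We write $\dv\bF=\gr\cdot\bF$ and $\curl\bF=(\partial_iF^j-\partial_jF^i)_{i,j}$. The material derivative is $D_t=\partial_t+\bu\cdot\gr$; on functions of $(t,x)$ it means $\partial_t+v_+\cdot\nabla$. The fluxes
\[
\gamma_+\bF=\nu^{-1}F^{d+1}_+-\nabla\zeta\cdot F^h_+,\qquad\gamma_-\bF=\nu^{-1}F^{d+1}_--\nabla B\cdot F^h_-
\]
satisfy $\int_{\Omega_t}\dv\bF=\int_{\R^d}(\gamma_+\bF-\gamma_-\bF)$. The equations become
\begin{equation}\label{scaled}
\begin{gathered}
\varrho D_t\bu+\gr\Pi+\theta\be=0,\qquad D_t\theta=0,\qquad\dv\bu=0,\\
\Pi_+=\zeta,\qquad D_t\zeta=W_+,\qquad\gamma_-\bu=0,
\end{gathered}
\end{equation}
and $\ta=1-(\partial_z\Pi)_+$. Multiplying the first equation by $\bu$ gives
\begin{equation}\label{L2}
\frac d{dt}\Big(\int_{\Omega_t}\varrho|\bu|^2+|\zeta|_{L^2}^2\Big)=-2\int_{\Omega_t}\theta u^{d+1}.
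\end{equation}
Define
\[
\|f\|_{X^k}=\|f\|_{L^2(\Omega_t)}+\|\gr f\|_{H^{k-1}(\Omega_t)},\qquad\ell(t)=\|\bu\|_{X^s}+|\zeta|_{H^s}+\|\theta\|_{X^s}^{1/2}.
\]
The entries of $\partial_{d+1}\bu$ are combinations of entries of $\nabla\bu$ and $\epsilon\vort$. Hence
\begin{equation}\label{Mequiv}
\cM_\alpha\approx\alpha^{-1}(\|\bu\|_{X^s}+|\zeta|_{H^s})+\nu\|\rho\|_{X^s},\qquad\ell(0)\lesssim\lambda.
\end{equation}

We map $S$ onto $\Omega_t$ by $(x,r)\mapsto(x,\sigma(t,x,r))$, and keep the same names for functions. The basic choice is
\begin{equation}\label{naive}
\sigma=\sigma_0+(1+r)\zeta,\qquad\sigma_0=-rB.
\end{equation}
Derivatives on $S$ at fixed $r$ are denoted $\pb_t,\pb_j,\nb$. We set $\grb=(\nb,\nu^{-1}\partial_r)$ and $\sigma_r=\partial_r\sigma$. The chain rule reads
\begin{equation}\label{chain}
\pb_jf=\partial_jf+\nu\pb_j\sigma\,\partial_{d+1}f\quad(j=t,1,\dots,d),\qquad\nu^{-1}\partial_rf=\sigma_r\partial_{d+1}f.
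\end{equation}
We say that $(\sigma,\varrho)$ is \emph{$K$-admissible} if
\[
\sigma_r\ge1/K,\qquad\varrho\ge1/K,\qquad\|(\sigma-r,\ \sigma_r-1,\ \nu\nb\sigma,\ \varrho-1)\|_{H^{s-1}(S)}\le K.
\]
In that case, up to constants $C_K$, the $H^k$ norms on $\Omega_t$ and on $S$ are equivalent for $k\le s-1$, and $\|f\|_{X^k}$ is equivalent to $\|f\|_{L^2(S)}+\|\grb f\|_{H^{k-1}(S)}$ for $k\le s$. Fractional and anisotropic norms are computed on $S$.

To a field $\bF$ we associate
\[
\widehat\bF=(\sigma_rF^h,\ F^{d+1}-\nu\nb\sigma\cdot F^h),\qquad\check\bF=(F^h+\nu F^{d+1}\nb\sigma,\ \sigma_rF^{d+1}).
\]
Then $\grb\cdot\widehat\bF=\sigma_r\dv\bF$ and $\gamma_\pm\bF=\nu^{-1}\widehat F^{d+1}_\pm$. The field $\check\bF$ is the pull-back of $\bF$ as a one-form. Thus $\check\bF=\grb\Phi$ if $\bF=\gr\Phi$, and the curl of $\check\bF$ with respect to $\grb$ is the pull-back of $\curl\bF$. Finally,
\begin{equation}\label{A}
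\varrho^{-1}\widehat\bF=A\check\bF,\qquad A=\frac1\varrho\begin{pmatrix}\sigma_rI&-\nu\nb\sigma\\-\nu\nb\sigma^T&(1+\mu|\nb\sigma|^2)/\sigma_r\end{pmatrix}.
\end{equation}

We use the following result for fixed values of the parameters.

\begin{proposition}[{\cite[Theorem 1]{F}}]\label{prop:local}
Under~\eqref{H1}--\eqref{H3} there is a unique maximal solution, with
\[
(V,w,\rho,\eta_0)\in C^0([0,T_{\max});H^s(S)^{d+2}\times H^s(\R^d))
\]
in the coordinates~\eqref{naive}. If $T_{\max}<\infty$, then as $t\to T_{\max}$ either its norm in this space is unbounded or $\liminf\inf_x\ta=0$.
\end{proposition}

Differentiating in time the equations and the elliptic problem for $\Pi$, we see that $\pb_t^j(\bu,\theta,\zeta)\in C^0H^{s-j}$ for $j\le3$ and $\pb_t^j\Pi\in C^0H^{s-j}$ for $j\le2$. This justifies the computations of the next subsection.

\subsection{Material derivatives}
Let $\bu_j=D_t^j\bu$, let $v_j$ be its horizontal part, and let $\sU_j=(\partial_iu_j^k)_{i,k}$. We have
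\begin{equation}\label{comm}
D_t\gr f=\gr D_tf-\sU_0\gr f,\qquad D_t\sU_j=\sU_{j+1}-\sU_0\sU_j.
\end{equation}
Applying $D_t$ to $\tr\sU_0=0$ gives
\begin{equation}\label{divs}
\begin{gathered}
\dv\bu_1=\tr\sU_0^2,\qquad\dv\bu_2=\tr(3\sU_0\sU_1-2\sU_0^3),\\
\dv\bu_3=\tr(4\sU_0\sU_2+3\sU_1^2-12\sU_0^2\sU_1+6\sU_0^4).
\end{gathered}
\end{equation}
Differentiating $z=B(x)$ along a particle of the bottom gives
\begin{equation}\label{bots}
\begin{gathered}
\gamma_-\bu_1=B''(v,v),\qquad\gamma_-\bu_2=3B''(v,v_1)+B'''(v,v,v),\\
\gamma_-\bu_3=4B''(v,v_2)+3B''(v_1,v_1)+6B'''(v,v,v_1)+B''''(v,v,v,v).
\end{gathered}
\end{equation}
All these terms are at least quadratic in the velocity, whatever the size of $\beta$. Our main unknown is
\begin{equation}\label{m}
m=\Big(\varrho\,\big(\nu^{-1}u_1^{d+1}+\tfrac12|\bu_1|^2\big)\Big)_+ .
\end{equation}

\begin{lemma}\label{lem:identities}
For $j=1,2,3$ we have $-\bu_j=\varrho^{-1}\gr q_j+\bff_j$, where the traces of $q_1,q_2,q_3$ at the surface are $\zeta,W_+,m$ respectively, and
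\[
\bff_1=\varrho^{-1}\theta\be,\qquad\bff_2=-\varrho^{-1}\sU_0\gr\Pi,\qquad\bff_3=2\sU_0\bu_2-\varrho^{-1}\big(u_1^{d+1}+\tfrac\nu2|\bu_1|^2\big)\gr\theta.
\]
Moreover,
\begin{equation}\label{curls}
\curl\bu_1=\varrho^{-2}\gr\theta\wedge(\nu\gr\Pi-\be),\qquad\varrho\curl\bu_2=\sum_k\gr\partial_k\Pi\wedge\gr u^k-\nu\gr\theta\wedge\bu_2,
\end{equation}
and at the surface
\begin{equation}\label{surf}
\ta=\varrho(1+\nu u_1^{d+1}),\qquad D_t\ta=\varrho\nu u_2^{d+1},\qquad D_tm=\ta\gamma_+\bu_2,\qquad D_t^2m=\ta\gamma_+\bu_3+\varrho|\bu_2|^2.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{scaled}, $D_t^j\gr\Pi=-\varrho\bu_{j+1}$ for $j\ge1$. With~\eqref{comm}, this gives the cases $j=1,2$ with $q_1=\Pi$ and $q_2=D_t\Pi$. It also gives
\[
\gr D_t^2\Pi=D_t^2\gr\Pi+\sU_1\gr\Pi+2\sU_0D_t\gr\Pi=-\varrho\bu_3-\sU_1(\varrho\bu_1+\theta\be)-2\varrho\sU_0\bu_2.
\]
The term containing $\sU_1$ would lose derivatives, but it is a gradient up to a better term:
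\[
\sU_1(\varrho\bu_1+\theta\be)=\gr\big(\tfrac12\varrho|\bu_1|^2+\theta u_1^{d+1}\big)-\big(\tfrac\nu2|\bu_1|^2+u_1^{d+1}\big)\gr\theta.
\]
We take $q_3=D_t^2\Pi+\frac12\varrho|\bu_1|^2+\theta u_1^{d+1}$. Its trace is $m$, because $(D_t^2\Pi)_+=\nu^{-1}(u_1^{d+1})_+$.

Next, $\varrho(\bu_1+\nu^{-1}\be)=-\gr(\Pi-z)$. Taking the curl of this identity divided by $\varrho$, and of the formula for $\varrho\bu_2$, gives~\eqref{curls}. Since $\Pi-z$ vanishes at the surface, we have there $\varrho(\bu_1+\nu^{-1}\be)\cdot\bF=\ta\gamma_+\bF$ for every $\bF$. The choice $\bF=\be$ gives the formulas for $\ta$. Those for $m$ follow by differentiating $m=\frac12\varrho(|\bu_1+\nu^{-1}\be|^2-\nu^{-2})$.
\end{proof}

\subsection{Vertical derivatives and transport}
\begin{lemma}\label{lem:vertical}
If $(\sigma,\varrho)$ is $K$-admissible and $1\le k\le s$, then
\begin{gather}
\|\bF\|_{X^k}\le C_K\big(\|\bF\|_{H^{k,0}}+\|\dv\bF\|_{H^{k-1}}+\|\curl\bF\|_{H^{k-1}}\big),\label{vert}\\
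\|W\|_{H^{k-1}}+|W_+|_{k-1,k-\frac12}\le C_K\|\bu\|_{X^k}.\label{W}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mathbf Y=\partial_{d+1}\bF$ and $p=\nu\nb\sigma$. By~\eqref{chain},
\[
Y^{d+1}-p\cdot Y^h=\dv\bF-\nb\cdot F^h,\qquad Y^i+p_iY^{d+1}=(\curl\bF)_{d+1,i}+\pb_iF^{d+1}\quad(i\le d).
\]
This linear system has determinant $1+|p|^2$. Hence~\eqref{vert} holds with $\|\bF\|_{L^2}+\|\nb\bF\|_{H^{k-1}}$ in place of $\|\bF\|_{H^{k,0}}$, and we conclude by~\eqref{aniso}. For~\eqref{W}, use $\partial_rW=\sigma_r\partial_{d+1}u^{d+1}$, $W_-=v_-\cdot\nabla B$, $\nu\nb W=\nb u^{d+1}$ and~\eqref{tr2}.
\end{proof}

\begin{lemma}\label{lem:transport}
If $(\sigma,\varrho)$ is $K$-admissible, then, with norms on $\Omega_t$,
\begin{gather*}
\frac d{dt}\|\rho\|_{H^{s-1}}\le C_K\ell\|\rho\|_{H^{s-1}},\qquad\frac d{dt}\|\rho\|_{X^s}\le C_K\ell\|\rho\|_{X^s},\\
\frac d{dt}\|\curl\bu\|_{H^{s-1}}\le C_K\ell^2\big(1+\nu\|\gr\Pi\|_{H^{s-1}}\big).
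\end{gather*}
\end{lemma}
\begin{proof}
The field $(v,W)$ transports $\Omega_t$ and preserves volume. Its $H^{s-1}$ norm is at most $C_K\ell$ by~\eqref{W}. Since $s-1\ge3$, the usual transport estimate gives
\[
\frac d{dt}\|f\|_{H^{s-1}}\le C_K\ell\|f\|_{H^{s-1}}+\|D_tf\|_{H^{s-1}}.
\]
Apply it to $\rho$, to $\gr\rho$ and to $\curl\bu$. Here $D_t\gr\rho=-\sU_0\gr\rho$ and $D_t\curl\bu=\curl\bu_1-\sU_0^2+(\sU_0^2)^T$, and $\curl\bu_1$ is given by~\eqref{curls}.
\end{proof}

\subsection{Alinhac's good unknown}
This subsection is used only when $\lambda$ is not small. Let $\cZ$ be the composition, on $S$, of a horizontal derivative of order $s-1$ with a horizontal difference quotient $\Delta$ of step $\iota$. The difference quotient makes the computations legitimate at the regularity $H^s$. Following~\cite{Alinhac}, set
\[
f^\sharp=\cZ f-(\cZ\sigma)\partial_zf,\qquad[\cZ;f,g]=\cZ(fg)-f\cZ g-g\cZ f.
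\]

\begin{lemma}\label{lem:alinhac}
We have $(fg)^\sharp=fg^\sharp+f^\sharp g+[\cZ;f,g]$. Uniformly in $\iota$,
\[
\|[\cZ;f,g]\|_{L^2}\lesssim\|f\|_{H^{s-1}}\|g\|_{H^{s-1}},
\]
and the same bound holds on $\R^d$. If $(\sigma,\varrho)$ is $K$-admissible, then
\begin{align*}
\|\gr(f^\sharp)-(\gr f)^\sharp\|_{L^2}&\le C_K\|\partial_{d+1}f\|_{H^{s-1}},\\
\|\partial_t(f^\sharp)-(\partial_tf)^\sharp\|_{L^2}&\le C_K\|\nu\pb_t\sigma\|_{H^{s-1}}\|\partial_{d+1}f\|_{H^{s-1}}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\Delta(fg)=f\Delta g+g\Delta f+\iota\Delta f\Delta g$, and note that $\iota\Delta$ is bounded on $H^{s-1}$. By the Leibniz rule, $[\cZ;f,g]$ is a sum of products of two factors bounded in $H^{k_1}$ and $H^{k_2}$, with $k_1,k_2\ge0$ and $k_1+k_2\ge s-2\ge2$. Such products lie in $L^2$. Next, applying $\cZ$ to~\eqref{chain} gives, with $Y=\partial_{d+1}f$,
\begin{align*}
\partial_{d+1}(f^\sharp)-Y^\sharp&=\sigma_r^{-1}[\cZ;\sigma_r-1,Y],\\
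\partial_j(f^\sharp)-(\partial_jf)^\sharp&=[\cZ;\nu\pb_j\sigma,Y]-\nu\pb_j\sigma\,\sigma_r^{-1}[\cZ;\sigma_r-1,Y]\qquad(j=t,1,\dots,d).
\end{align*}
The last two bounds follow.
\end{proof}

\section{Main estimates and proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Pressure estimates}\label{ss:pressure}
We start with an estimate that requires no smallness.

\begin{lemma}\label{lem:pressure}
Let $(\sigma,\varrho)$ be $K$-admissible, $1\le k\le s-1$, $\Phi\in H^1$ and $\bF=\varrho^{-1}\gr\Phi+\bff$. Then
\[
\|\gr\Phi\|_{H^k}\le C_K\big(|\fP\Phi_+|_{H^k}+\|\bff\|_{H^k}+\nu\|\dv\bF\|_{H^k}+\nu|\gamma_-\bF|_{H^k}\big).
\]
\end{lemma}
\begin{proof}
Subtract from $\Phi$ the extension~\eqref{ext} of $\Phi_+$. Subtract from $\widehat\bF$ the field $\nu(\gamma_-\bF+\int_{-1}^r\sigma_r\dv\bF)\be$. Then apply Lemma~\ref{lem:elliptic} with $c=0$ and $g=\gamma=0$.
\end{proof}

From here to the end of Subsection~\ref{ss:energy} we assume
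\begin{equation}\label{small}
-B\ge c_*/2,\qquad\ell\le\ell_0,\tag{H.5}
\end{equation}
where $\ell_0\le1$ is small and depends only on $d,s,M,c_*$. To compute norms we use the regularizing change of variables
\[
\sigma=\sigma_0+(1+r)e^{r\nu|D|}\zeta.
\]
Let $A_0$ be the matrix~\eqref{A} for $\sigma=\sigma_0$ and $\varrho=1$; then $\|A_0-I\|_{H^s}\lesssim1$. By~\eqref{ext} and the inequality $\nu|\fP\zeta|_{H^{s-1/2}}\lesssim|\zeta|_{H^s}$,
\begin{equation}\label{close}
\big\|\big(\sigma-\sigma_0,\ \partial_r(\sigma-\sigma_0),\ \nu\nb(\sigma-\sigma_0),\ A-A_0\big)\big\|_{H^{s-1/2}}\lesssim\ell.
\end{equation}
So $(\sigma,\varrho)$ is $O(1)$-admissible, and Lemma~\ref{lem:elliptic} applies to $A$ for $1\le\tau\le s-\frac12$.

Let $\cH\phi$ solve
\[
\dv(\varrho^{-1}\gr\cH\phi)=0,\qquad(\cH\phi)_+=\phi,\qquad\gamma_-(\varrho^{-1}\gr\cH\phi)=0,
\]
and set $G\phi=\gamma_+(\varrho^{-1}\gr\cH\phi)$. The operator $G$ is symmetric and non-negative, since
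\[
\langle G\phi,\psi\rangle=\int_{\Omega_t}\varrho^{-1}\gr\cH\phi\cdot\gr\cH\psi.
\]

\begin{proposition}\label{prop:DN}
Assume~\eqref{small}. Let $1\le\tau\le s-\frac12$, and let $\bF=\varrho^{-1}\gr\Phi+\bff$ with $\Phi\in H^1$ and $\Phi_+=\phi$. Then $\|\gr\cH\phi\|_{H^\tau}\lesssim|\fP\phi|_{H^\tau}$, and
\begin{equation}\label{field}
\|\bF-\varrho^{-1}\gr\cH\phi\|_{H^\tau}+|\gamma_+\bF-G\phi|_{\tau-1,\tau-\frac12}\lesssim\|\bff\|_{H^\tau}+\|\dv\bF\|_{H^{\tau-1}}+|\gamma_-\bF|_{H^{\tau-1/2}}.
\end{equation}
We also have
\begin{equation}\label{field2}
|\gamma_+\bF-G\phi|_{s-3,s-\frac32}\lesssim\sum_{i=0,1}\nu^i\big(\|\bff\|_{H^{s-2+i}}+\|\dv\bF\|_{H^{s-3+i}}\big)+|\gamma_-\bF|_{H^{s-5/2}}.
\end{equation}
Finally, for $c\in\{1,\mu\}$,
\begin{equation}\label{Gbounds}
\op{\fP^{-1}G\fP^{-1}}{s-\frac12}+\op{\fK_c(1+cG)^{-1}\fK_c}{s-\frac12}\lesssim1.
\end{equation}
\end{proposition}
\begin{proof}
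The bound on $\cH\phi$ follows from~\eqref{ext} and Lemma~\ref{lem:elliptic} with $c=0$. Applying the same lemma to $\Phi-\cH\phi$, and then~\eqref{flux}, gives~\eqref{field}.

For~\eqref{field2}, note that $|\cdot|_{s-3,s-\frac32}\approx|\cdot|_{s-3,s-\frac52}+\nu|\cdot|_{s-2,s-\frac32}$. By linearity and~\eqref{field} with $\tau=s-2$ and $\tau=s-1$, it remains to bound $\nu|\gamma_+\bF|_{s-2,s-\frac32}$ when $\phi$, $\bff$ and $\dv\bF$ vanish. In that case~\eqref{field} gives $\|\grb\Phi\|_{H^{s-2}}\lesssim|\gamma_-\bF|_{H^{s-5/2}}$. Let $\chi(r)$ be a cut-off equal to $1$ near $0$ and to $0$ near $-1$. The field
\[
\chi\widehat\bF=A\grb(\chi\Phi)-\nu^{-1}\chi'\Phi A\be
\]
has divergence $\nu^{-1}\chi'\widehat F^{d+1}$, no flux at the bottom, and the flux $\gamma_+\bF$ at the surface. So~\eqref{field} with $\tau=s-1$ gives $|\gamma_+\bF|_{s-2,s-\frac32}\lesssim\nu^{-1}\|\grb\Phi\|_{H^{s-2}}$, as required.

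Both operators in~\eqref{Gbounds} are symmetric, so it suffices to bound them on $H^{s-1/2}$. For the first, use the bound on $\cH$ and~\eqref{flux}. Inverting $1+cG$ amounts to solving the Robin problem of Lemma~\ref{lem:elliptic}, which gives the second.
\end{proof}

\subsection{Quasilinear structure}
Set $\cA=\ta G$ and $\dot m=D_tm$.

\begin{proposition}\label{prop:quasi}
Assume~\eqref{small}. Then
\begin{equation}\label{wave}
D_t^2m+\cA m=R,\qquad|R|_{s-3,s-\frac32}\lesssim\ell^2.
\end{equation}
Moreover,
\begin{gather}
|m+G\zeta|_{s-2,s-1}+|\dot m+GW_+|_{s-3,s-\frac32}\lesssim\ell^2,\label{mlin}\\
|m|_{s-2,s-1}+|\dot m|_{s-3,s-\frac32}+|\ta-1|_{H^{s-1}}+|D_t\ta|_{H^{s-3/2}}+\|\gr\Pi\|_{H^{s-1}}\lesssim\ell.\label{msize}
\end{gather}
\end{proposition}
\begin{proof}
By~\eqref{shifts}, \eqref{Gbounds} and~\eqref{W}, we have $|G\zeta|_{s-2,s-1}+|GW_+|_{s-3,s-\frac32}\lesssim\ell$. We now apply Proposition~\ref{prop:DN} to the three fields $-\bu_j$ of Lemma~\ref{lem:identities}, using~\eqref{divs} and~\eqref{bots}.

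\smallskip\noindent\textbf{Step 1: the field $\bu_1$.}
We have
\[
\|\bff_1\|_{H^{s-1/2}}+\|\dv\bu_1\|_{H^{s-1}}+|\gamma_-\bu_1|_{H^{s-1}}\lesssim\ell^2,\qquad|\fP\zeta|_{H^{s-1}}+\nu|\fP\zeta|_{H^{s-1/2}}\lesssim\ell.
\]
So~\eqref{field} with $\tau=s-\frac12$ gives
\[
\|(\bu_1,\gr\Pi)\|_{H^{s-1}}+\nu\|\bu_1\|_{H^{s-1/2}}\lesssim\ell,\qquad|\gamma_+\bu_1+G\zeta|_{s-2,s-1}\lesssim\ell^2.
\]
In particular $(\bu_1)_+$, $\nabla\zeta$ and $\varrho_+-1$ are $O(\ell)$ in the algebra $Y^{s-2,s-1}$. At the surface,
\[
m=\varrho\big(\gamma_+\bu_1+v_1\cdot\nabla\zeta+\tfrac12|\bu_1|^2\big),
\]
so the bounds on $m$ follow. The bound on $\ta-1$ follows from~\eqref{surf}. By~\eqref{curls}, $\|\curl\bu_1\|_{H^{s-1}}\lesssim\ell^2$. Hence~\eqref{vert} and the equation $\gr\Pi=-\varrho\bu_1-\theta\be$ give
\[
\|\sU_1\|_{H^{s-2}}+\|\gr\gr\Pi\|_{H^{s-2}}\lesssim\ell.
\]

\smallskip\noindent\textbf{Step 2: the field $\bu_2$.}
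By Step 1 and~\eqref{H1},
\[
\|\bff_2\|_{H^{s-1}}+\|\dv\bu_2\|_{H^{s-2}}+|\gamma_-\bu_2|_{H^{s-3/2}}\lesssim\ell^2.
\]
By~\eqref{W}, $|\fP W_+|_{H^{s-2}}+\nu|\fP W_+|_{H^{s-1}}\approx|W_+|_{s-1,s-\frac12}\lesssim\ell$. So~\eqref{field} with $\tau=s-1$ gives
\[
\|\bu_2\|_{H^{s-2}}+\nu\|\bu_2\|_{H^{s-1}}\lesssim\ell,\qquad|\gamma_+\bu_2+GW_+|_{s-2,s-\frac32}\lesssim\ell^2.
\]
With~\eqref{surf}, this proves the bounds on $\dot m$ and $D_t\ta$. By~\eqref{curls} and Step 1, $\|\curl\bu_2\|_{H^{s-2}}\lesssim\ell^2$. Hence~\eqref{vert} gives
\[
\|\sU_2\|_{H^{s-3}}+\nu\|\sU_2\|_{H^{s-2}}\lesssim\ell.
\]

\smallskip\noindent\textbf{Step 3: the field $\bu_3$.}
By Steps 1 and 2, the right-hand side of~\eqref{field2} for $\bF=-\bu_3$ is $O(\ell^2)$. For the bottom term, we use that $B''''$ and $(v_2)_-$ belong to the algebra $H^{s-5/2}(\R^d)$. By~\eqref{surf},
\[
R=\ta(\gamma_+\bu_3+Gm)+(\varrho|\bu_2|^2)_+ .
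\]
The first term is bounded by~\eqref{field2}. For the second, $(\bu_2)_+$ is $O(\ell)$ in the algebra $Y^{s-5/2,s-3/2}$, which embeds in $Y^{s-3,s-3/2}$.
\end{proof}

\subsection{Estimates on the wave equation}
For a symmetric operator $L(t)$, we define $\dot L$ by
\[
\frac d{dt}\langle L\phi,\psi\rangle=\langle\dot L\phi,\psi\rangle\qquad\text{whenever }D_t\phi=D_t\psi=0.
\]
Equivalently, $\dot L$ is the time derivative of the bilinear form of $L$ in the Lagrangian coordinates of $v_+$. Since $v_+\in C^0H^{s-1/2}$, this change of coordinates preserves $H^\tau$ for $\frac32-s\le\tau\le s-\frac12$.

\begin{lemma}\label{lem:L}
Assume~\eqref{small}, and let $L_c=\ta^{-1}+cG$. For $c\in\{1,\mu\}$, the operator $\sT_c=\fK_c^{-1}L_c\fK_c^{-1}$ satisfies
\[
\op{\sT_c}{s-\frac32}+\op{\sT_c^{-1}}{s-\frac32}\lesssim1,\qquad\op{\dot L_0}{s-\frac32}+\op{\fK_c^{-1}\dot L_c\fK_c^{-1}}{s-\frac32}\lesssim\ell.
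\]
\end{lemma}
\begin{proof}
The symbols of $\fK_c^{-1}$ and $\sqrt c\,\fP\fK_c^{-1}$ are bounded by $1$, and $\op{\ta^{-1}-1}{s-\frac32}\lesssim\ell$ by~\eqref{msize}. The first bound therefore follows from~\eqref{Gbounds} and a Neumann series.

The operator $\dot L_0$ is multiplication by $D_t(\ta^{-1})+\ta^{-1}\nabla\cdot v_+$, which is $O(\ell)$ in $H^{s-3/2}$. It remains to bound $\fP^{-1}\dot G\fP^{-1}$. The flow preserves $\varrho$, the volume and the bottom. If $D_t\phi=D_t\psi=0$, then $D_t\cH\phi$ and $D_t\cH\psi$ vanish at the surface, so their gradients are orthogonal to $\varrho^{-1}\gr\cH\psi$ and $\varrho^{-1}\gr\cH\phi$. By~\eqref{comm},
\[
\langle\dot G\phi,\psi\rangle=\int_{\Omega_t}\bff\cdot\gr\cH\psi,\qquad\bff=-\varrho^{-1}(\sU_0+\sU_0^T)\gr\cH\phi.
\]
Thus $\dot G\phi=\gamma_+\bF$, where $\bF=\varrho^{-1}\gr\Phi+\bff$ is determined by $\dv\bF=0$, $\gamma_-\bF=0$ and $\Phi_+=0$. Now~\eqref{field} with $\tau=s-1$ gives $|\fP^{-1}\dot G\phi|_{H^{s-1}}\lesssim\ell|\fP\phi|_{H^{s-1}}$. Since $\dot G$ is symmetric, this concludes the proof.
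\end{proof}

We define
\[
\Psi=\ta^{-1}(1+\cA)^{s-3}(1+\mu\cA)^s,\qquad E=\langle\Psi\dot m,\dot m\rangle+\langle\Psi\cA m,m\rangle.
\]

\begin{proposition}\label{prop:wave}
Assume~\eqref{small}. Then $0\le E\lesssim\ell^2$ and
\begin{equation}\label{coercE}
|\dot m|_{s-3,s-\frac32}^2+|m|_{s-2,s-1}^2\lesssim E+|m|^2_{s-3,s-\frac32}.
\end{equation}
Moreover, $\frac{d}{dt}E\lesssim\ell^3$ in the sense of distributions.
\end{proposition}
\begin{proof}
\textbf{Step 1: coercivity.}
Both $\Psi$ and $\Psi_1=\Psi(1+\cA)$ are products
\begin{equation}\label{product}
L_{c_1}L_0^{-1}L_{c_2}\cdots L_0^{-1}L_{c_n},\qquad L_c=\fK_c\sT_c\fK_c.
\end{equation}
In both, $s$ of the $c_i$ are equal to $\mu$. The remaining ones, $s-3$ for $\Psi$ and $s-2$ for $\Psi_1$, are equal to $1$. By~\eqref{shifts} and Lemma~\ref{lem:L},
\[
\Psi:Y^{s-3,s-\frac32}\to Y^{3-s,\frac32-s},\qquad\Psi_1:Y^{s-2,s-1}\to Y^{2-s,1-s}
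\]
are isomorphisms, uniformly in the parameters. Indeed, along both products, the operators $\sT_c$ and $L_0^{-1}$ act on spaces $Y^{\tau,\varsigma}$ with $|\tau|,|\varsigma|\le s-\frac32$.

The operators $\ta^{-1}\cA^k$ are symmetric and non-negative, hence so are $\Psi$, $\Psi\cA$ and $\Psi_1$. A symmetric non-negative isomorphism $L$ from a Hilbert space to its dual is coercive, because $|Lf|^2\le\|L\|\langle Lf,f\rangle$ by the Cauchy--Schwarz inequality. Since $\Psi\cA=\Psi_1-\Psi$, we obtain~\eqref{coercE}. The upper bound on $E$ follows from~\eqref{msize}.

\smallskip\noindent\textbf{Step 2: evolution.}
The form of the product~\eqref{product} is unchanged in Lagrangian coordinates. So $\dot\Psi$ and $\dot\Psi_1$ are given by the Leibniz rule: one factor $L_c$ is replaced by $\dot L_c$, or one factor $L_0^{-1}$ by $-\ta\dot L_0\ta$. By Lemma~\ref{lem:L}, they act between the same spaces as $\Psi$ and $\Psi_1$, with norms $O(\ell)$. In the derivative of $E$, the two terms $\pm2\langle\Psi\cA m,\dot m\rangle$ cancel by~\eqref{wave}. Hence
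\begin{equation}\label{dE}
\frac{dE}{dt}=2\langle\Psi\dot m,R\rangle+\langle\dot\Psi\dot m,\dot m\rangle+\langle(\dot\Psi_1-\dot\Psi)m,m\rangle=O(\ell^3).
\end{equation}

To justify~\eqref{dE}, fix $\mu$ and work in Lagrangian coordinates. There $D_t=\partial_t$, $m\in L^\infty H^{s-1}$ and $\dot m,R\in L^\infty H^{s-3/2}$. By Lemma~\ref{lem:L}, the operator $\cA:H^{s-1}\to H^{s-2}$ is Lipschitz in time, and $\Psi:H^{s-1}\to H^{2-s}$ is bounded. Denote by a superscript $\iota$ the mollification in time at scale $\iota$. The computation is valid for $m^\iota$, with the additional term
\[
2\langle\Psi\partial_tm^\iota,\ \cA m^\iota-(\cA m)^\iota\rangle.
\]
The second argument is $O(\iota)$ in $L^\infty H^{s-2}$, while $\iota\partial_tm^\iota\to0$ in $L^2_{\rm loc}H^{s-1}$. So this term disappears as $\iota\to0$.
\end{proof}

\subsection{Energy estimates}\label{ss:energy}
We first recover the velocity from its curl and from $W_+$.

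\begin{lemma}\label{lem:divcurl}
Under~\eqref{small},
\[
\|\bu\|_{X^s}\lesssim\|\curl\bu\|_{H^{s-1}}+|W_+|_{s-1,s-\frac12}+\|\bu\|_{H^{s-1}}+\ell^2.
\]
\end{lemma}
\begin{proof}
View $\bu$ as a function on $S$, and form $\widehat\bu$ and $\check\bu$ with $\sigma_0$ instead of $\sigma$. Then $\widehat\bu=A_0\check\bu$, and the fluxes of $\widehat\bu$ are $0$ at the bottom and $W_+$ at the surface. By~\eqref{close}, $g=\grb\cdot\widehat\bu$ is $O(\ell^2)$ in $H^{s-1}$, and for $j\le d$,
\begin{equation}\label{curlcheck}
\|\pb_j\check\bu-\grb\check u^j\|_{H^{s-1}}\lesssim\|\curl\bu\|_{H^{s-1}}+\ell^2.
\end{equation}
Let $\be_j$ be the $j$-th horizontal unit vector. The field $\pb_j\widehat\bu-g\be_j$ is divergence free, with fluxes $0$ and $\partial_jW_+$. It equals $A_0\grb\check u^j+\bff$, where
\[
\bff=A_0(\pb_j\check\bu-\grb\check u^j)+(\pb_jA_0)\check\bu-g\be_j.
\]
We apply Lemma~\ref{lem:elliptic} to $\Phi=\check u^j$, with $c=1$, $\tau=s-1$ and $\phi=\check u^j_++\partial_jW_+$. We have
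\[
|\fK_1^{-1}\phi|_{H^{s-1}}\lesssim\|\bu\|_{H^{s-1}}+|W_+|_{s-1,s-\frac12}.
\]
So $\|\grb\check u^j\|_{H^{s-1}}$ is bounded by the right-hand side of the statement. By~\eqref{curlcheck}, so is $\|\pb_j\check\bu\|_{H^{s-1}}$, and hence so is $\|\bu\|_{H^{s,0}}$. We conclude by~\eqref{vert}.
\end{proof}

\begin{proposition}\label{prop:energy}
If~\eqref{small} holds on $[0,t]$, then
\[
\|\bu(t)\|_{X^s}^2+|\zeta(t)|_{H^s}^2\lesssim\ell(0)^2+\ell(t)^4+\int_0^t\ell^3.
\]
\end{proposition}
\begin{proof}
Let
\[
\mathcal E=E+\int_{\Omega_t}\varrho|\bu|^2+|\zeta|_{L^2}^2+\|\curl\bu\|_{H^{s-1}(\Omega_t)}^2.
\]
By~\eqref{L2}, Lemma~\ref{lem:transport}, \eqref{msize} and Proposition~\ref{prop:wave}, we have $\mathcal E\lesssim\ell^2$ and $\frac d{dt}\mathcal E\lesssim\ell^3$.

By~\eqref{mlin} and~\eqref{Gbounds}, $|m|_{s-3,s-\frac32}\lesssim|\zeta|_{H^{s-1/2}}+\ell^2$. The bound on $(1+G)^{-1}$ in~\eqref{Gbounds}, together with~\eqref{mlin} and~\eqref{coercE}, then gives
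\begin{align*}
|\zeta|_{H^s}+|W_+|_{s-1,s-\frac12}&\lesssim|(1+G)\zeta|_{s-2,s-1}+|(1+G)W_+|_{s-3,s-\frac32}\\
&\lesssim E^{1/2}+|\zeta|_{H^{s-1/2}}+|W_+|_{s-2,s-\frac32}+\ell^2.
\end{align*}
By Lemma~\ref{lem:vertical} with $k=s-1$, $|W_+|_{s-2,s-\frac32}\lesssim\|\bu\|_{H^{s-1}}+\mathcal E^{1/2}$. Hence Lemma~\ref{lem:divcurl} yields
\[
\|\bu\|_{X^s}+|\zeta|_{H^s}\lesssim\mathcal E^{1/2}+\|\bu\|_{H^{s-1}}+|\zeta|_{H^{s-1/2}}+\ell^2.
\]
The two middle terms are absorbed by interpolation with $L^2$, so that $\|\bu\|_{X^s}^2+|\zeta|_{H^s}^2\lesssim\mathcal E+\ell^4$. We integrate the inequality on $\frac{d}{dt}\mathcal E$ between almost every pair of times, and conclude by the continuity of the norms.
\end{proof}

\subsection{Energy estimates on short times}\label{ss:short}
When $\lambda$ is bounded from below, the terms of size $\beta$ are harmless, and we can differentiate horizontally as in~\cite{F}. The point is to obtain the rate $\lambda$ in the whole range $\lambda\le1/\nu$.

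\begin{proposition}\label{prop:short}
Assume~\eqref{H1}--\eqref{H4} and $\lambda\ge\lambda_0>0$. There are $T,K>0$, depending only on $d,s,M,c_*,\lambda_0$, such that for $t\le T/\lambda$ and $t<T_{\max}$,
\begin{equation}\label{boot}
\ell\le K\lambda,\qquad|\zeta|_{H^{s-1}}+\|\varrho-1\|_{H^{s-1}}\le K,\qquad\zeta-B\ge c_*/2,\qquad\ta\ge c_*/2.
\end{equation}
\end{proposition}
\begin{proof}
We use the coordinates~\eqref{naive} and argue by continuity, assuming~\eqref{boot} on some interval. The lower bound on $\varrho$ is transported, and $\nu\lambda\le1$, so $(\sigma,\varrho)$ is $C_K$-admissible. In Steps 1 and 2, implicit constants may depend on $K$ and $\lambda_0$.

\smallskip\noindent\textbf{Step 1: the pressure.}
The quantities $|\fP\zeta|_{H^{s-1}}$, $\|\theta\|_{H^{s-1}}$ and $\nu\lambda^2$ are all $O(\lambda^2\wedge\nu^{-1})$. Lemma~\ref{lem:pressure} applied to $-\bu_1$ thus gives
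\begin{equation}\label{p1}
\|(\gr\Pi,\bu_1)\|_{H^{s-1}}\lesssim\lambda^2\wedge\nu^{-1}.
\end{equation}
In particular $|\ta|_{L^\infty}\lesssim1$ and $\mu\|\sU_1\|_{H^2}\lesssim\nu\|\bu_1\|_{H^3}\lesssim1$. With~\eqref{tr1}, \eqref{divs} and~\eqref{bots}, we deduce
\[
\nu|\fP W_+|_{H^2}+\nu\|\bff_2\|_{H^2}+\mu\|\dv\bu_2\|_{H^2}+\mu|\gamma_-\bu_2|_{H^2}\lesssim\lambda+\mu\lambda^3\lesssim\lambda.
\]
Lemma~\ref{lem:pressure} applied to $-\bu_2$ gives $\nu\|\bu_2\|_{H^2}\lesssim\lambda$. Hence $|D_t\ta|_{L^\infty}\lesssim\lambda$, by~\eqref{surf}.

\smallskip\noindent\textbf{Step 2: horizontal derivatives.}
We have $\nu\|\cZ\sigma\|_{L^2}\lesssim1$. Also $\|\nu\pb_t\sigma\|_{H^{s-1}}\lesssim\lambda$, since $\nu\partial_t\zeta=u_+^{d+1}-\nu\nabla\zeta\cdot v_+$. It follows that
\[
\|\bu^\sharp\|_{L^2}\lesssim\lambda,\qquad\|\theta^\sharp\|_{L^2}+\|\Pi^\sharp\|_{L^2}\lesssim\lambda^2.
\]
By Lemma~\ref{lem:alinhac} and~\eqref{p1}, we have in $L^2$
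\[
\bu_1^\sharp=D_t\bu^\sharp+O(\lambda^2),\qquad(\varrho\bu_1)^\sharp=\varrho\bu_1^\sharp+\nu\theta^\sharp\bu_1+[\cZ;\varrho-1,\bu_1]=\varrho\bu_1^\sharp+O(\lambda^2).
\]
Therefore, still in $L^2$,
\begin{equation}\label{sharp}
\varrho D_t\bu^\sharp+\gr\Pi^\sharp=O(\lambda^2),\qquad\dv\bu^\sharp=O(\lambda).
\end{equation}

At the surface, $\Pi^\sharp=\ta\cZ\zeta$. Applying $\cZ$ to the kinematic equation gives, in $L^2(\R^d)$,
\[
D_t\cZ\zeta=\gamma_+\bu^\sharp+\cZ\zeta\,\gamma_+(\partial_z\bu)-[\cZ;v_+,\nabla\zeta]=\gamma_+\bu^\sharp+O(\lambda^2).
\]
At the bottom,
\[
\gamma_-\bu^\sharp=[\cZ,\nabla B]\cdot v_--\cZ B\,\gamma_-(\partial_z\bu).
\]
Here $\gamma_\pm(\partial_z\bu)=\nu\gamma_\pm(\partial_{d+1}\bu)$ is $O(\lambda)$ in $H^{s-3/2}$. For $i=0,1$, the Leibniz rule bounds the commutator in $H^i$ by $|\nabla B|_{H^{s+i}}|v_-|_{H^{s-1+i}}$. By interpolation and~\eqref{H1}, $|\gamma_-\bu^\sharp|_{H^{1/2}}\lesssim\lambda$. Moreover $|\Pi^\sharp_-|_{H^{-1/2}}\lesssim\|\gr\Pi\|_{H^{s-1}}\lesssim\lambda^2$.

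We multiply~\eqref{sharp} by $\bu^\sharp$ and integrate by parts. Using the bound on $D_t\ta$, we get, uniformly in $\iota$,
\begin{equation}\label{topshort}
\frac d{dt}\Big(\int_{\Omega_t}\varrho|\bu^\sharp|^2+\int_{\R^d}\ta|\cZ\zeta|^2\Big)\lesssim\lambda^3.
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
In this step, $C$ is independent of $K$. By~\eqref{W} and $D_t\zeta=W_+$,
\[
\frac d{dt}|\zeta|_{H^{s-1}}+|D_t(\zeta-B)|_{L^\infty}\le C_K\lambda.
\]
At $t=0$, the first two bounds in~\eqref{boot} hold with a constant $C$ in place of $K$. So Steps 1 and 2 bound the initial value of the energy in~\eqref{topshort} by $C\lambda^2$. Choose $T$ with $C_KT$ small. By~\eqref{L2}, \eqref{topshort}, Lemma~\ref{lem:transport} and Step 1, we have $\zeta-B\ge\frac34c_*$, $\ta\ge\frac34c_*$, and
\begin{gather*}
|\zeta|_{H^{s-1}}+\|\varrho-1\|_{H^{s-1}}\le C,\qquad\|\theta\|_{X^s}\le C\lambda^2,\\
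|\zeta|_{H^s}+\|\bu\|_{L^2}+\|\curl\bu\|_{H^{s-1}}+\sup_\cZ\|\bu^\sharp\|_{L^2}\le C\lambda.
\end{gather*}
Thus $(\sigma,\varrho)$ is $C$-admissible and $\nu\|\cZ\sigma\|_{L^2}\le C$. Letting $\iota\to0$ and using~\eqref{vert} twice, we obtain
\[
\|\bu\|_{X^s}\le C(\lambda+\|\partial_{d+1}\bu\|_{L^\infty})\le C(\lambda+\|\bu\|_{X^{s-1}})\le C(\lambda+\|\bu\|_{H^{s-1}}).
\]
Interpolation gives $\ell\le C\lambda$. So~\eqref{boot} is strictly improved if $K$ is chosen large first, and $T$ small afterwards.
\end{proof}

\subsection{The existence theorem}
\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$, let $s\ge4$ be an integer, and let $M,c_*>0$. There are $T,C>0$, depending only on $d,s,M,c_*$, with the following property. Let $\epsilon,\mu\in(0,1]$, $\beta,\delta\in[0,1]$ and $\lambda=\epsilon\vee\sqrt{\epsilon\delta/\mu}$. For any bottom and initial data satisfying~\eqref{H1}--\eqref{H4}, the maximal solution of~\eqref{euler}--\eqref{bc} satisfies
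\[
T_{\max}>\frac T\lambda,\qquad\sup_{0\le t\le T/\lambda}\cM_\lambda(t)\le C.
\]
On this interval, the depth and the coefficient $\ta$ are bounded from below by $1/C$.
\end{theorem}
\begin{proof}
Suppose first that $\lambda\le\lambda_0$, with $\lambda_0$ to be chosen. For $\lambda_0$ small, \eqref{H2} and~\eqref{H3} imply $-B\ge c_*/2$. Let $K\ge1$ satisfy $K\lambda_0\le\ell_0$. As long as $\ell\le K\lambda$, Proposition~\ref{prop:energy}, Lemma~\ref{lem:transport} and~\eqref{Mequiv} give
\[
\ell(t)^2\le C_1\lambda^2\big(1+K^4\lambda^2+K^3\lambda t+e^{C_1K\lambda t}\big),
\]
with $C_1$ independent of $K$. Choose $K^2\ge10C_1$, large enough that $\ell(0)<K\lambda$. Then choose $\lambda_0$ and $T$ so small that the bracket is at most $5$ for $t\le T/\lambda$. By continuity, $\ell\le K\lambda$ for $t\le T/\lambda$ and $t<T_{\max}$. If $\ell_0$ is small, the depth stays above $c_*/4$, and $\ta\ge\frac12$ by~\eqref{msize}.

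If $\lambda\ge\lambda_0$, Proposition~\ref{prop:short} provides bounds of the same form. In both cases, Lemma~\ref{lem:transport} bounds $\nu\|\rho\|_{X^s}$ on the same interval, so $\cM_\lambda\le C$ by~\eqref{Mequiv}. Proposition~\ref{prop:local} then shows that $T_{\max}>T/\lambda$.
\end{proof}

\section{Optimality of the time scale}\label{sec:opt}
\begin{theorem}\label{thm:opt}
Assume~\eqref{H1} and $1-\beta b\ge c_*$, with $c_*\le\frac12$. There are $M_0,c_0>0$, depending only on $d,s,M,c_*$, and for each $T>0$ there is $\mu_0>0$, such that the following holds for $\mu\le\mu_0$. Suppose that either
\begin{enumerate}
\item[(i)] $\epsilon\le N\le\mu^{-1/4}$ and $\alpha=N$, or
\item[(ii)] $\epsilon\le N\le\epsilon\mu^{-1/4}$ and $\alpha=\epsilon$.
\end{enumerate}
Then there are initial data satisfying~\eqref{H2}, and~\eqref{H3}--\eqref{H4} with $M_0$ in place of $M$, such that
\[
T_{\max}\le T/N\qquad\text{or}\qquad\sup_{0\le t\le T/N}\cM_\alpha(t)>c_0\sinh T.
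\]
In case \textup{(ii)}, one can also require $\|\rho_\ini\|_{H^s}\le M_0$.
\end{theorem}

\begin{remark}\label{rk:necessary}
Take case (ii) with $\epsilon=1$ and $\delta=\sqrt\mu$, so that $N=\mu^{-1/4}$. Replace $(\delta,\rho)$ by $(\mu,\rho/\sqrt\mu)$, which does not change the flow. The new data satisfy~\eqref{H1}--\eqref{H3} uniformly, with $\epsilon=1$ and $\delta=\mu$, and the time~\eqref{oldtime} is of order $1$. Yet the norm in~\eqref{H3}, which controls the quantity $\cM_1$ of the theorem, exceeds any given constant within a time $O(\mu^{1/4})$, unless the solution breaks down.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In both cases, $\nu^{1/2}N\le\alpha\le N\le\nu^{-1/2}$.

\smallskip\noindent\textbf{Step 1: the data.}
Fix real functions $\chi,\rho^0\in C_c^\infty(\R^d\times(-c_*,0))$ with $\int\chi^2=1$ and $\partial_z\rho^0=1$ on the support of $\chi$. Let $k=\nu^{-11/10}$, and let
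\[
\bpsi=\frac1{ik}\big(\be\,\partial_1-\be_1\partial_{d+1}\big)\big(\chi e^{ikx_1}\big).
\]
Then $\dv\bpsi=0$, and $e^{-ikx_1}\bpsi=\chi\be+O(\nu^{1/10})$ in $C^{s+1}$. We take $\zeta_\ini=0$ and
\[
\text{(i)}\quad\bu_\ini=0,\quad\rho_\ini=\rho^0+\nu^{-1}k^{-s}\chi\cos kx_1;\qquad\qquad\text{(ii)}\quad\bu_\ini=\alpha k^{-s}\operatorname{Re}\bpsi,\quad\rho_\ini=\rho^0.
\]
Conditions~\eqref{H3} and~\eqref{H4} hold uniformly, because $\nu k\ge1$. We have $\varrho-1=\mu N^2\rho=O(\nu)$ in $L^2\cap L^\infty$ at all times. By Lemma~\ref{lem:pressure}, $\ta_\ini=1+O(\nu)$. So~\eqref{H2} holds for small $\mu$.

Suppose that $T_{\max}>T/N$ and $\cM_\alpha\le K:=c_0\sinh T$ on $[0,T/N]$. From now on, implicit constants may depend on $K$ and $T$, and $o(\cdot)$ refers to $\mu\to0$, uniformly in the other parameters. With norms on $\Omega_t$,
\[
\|\bu\|_{H^s}+|\zeta|_{H^s}\lesssim\alpha,\qquad\|\theta\|_{H^s}\lesssim N^2,\qquad\|\varrho-1\|_{H^s}\lesssim1,\qquad\|\theta\|_{L^2}\lesssim\nu N^2.
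\]

\smallskip\noindent\textbf{Step 2: the low norms are small.}
Work on an interval where $|\zeta|_{W^{1,\infty}}$ is below a small fixed constant. There, $\Omega_t$ is uniformly Lipschitz and contains the supports of $\chi$ and $\rho^0$. Let $\alpha^2y^2$ be the energy in~\eqref{L2}. Since $\partial_zW=-\nabla\cdot v$ and $W_-=v_-\cdot\nabla B$, we have
\[
\|u^{d+1}\|_{L^2}\lesssim\nu\|\bu\|_{H^1}\lesssim\nu\alpha y^{1-1/s}.
\]
So~\eqref{L2} gives $(y^2)'\lesssim\mu N^2\alpha^{-1}y^{1-1/s}$, and $y(0)\lesssim k^{-s}$. Hence $y^{1+1/s}\lesssim\nu^{3/2}$ for $t\le T/N$. As $s\ge4$,
\begin{equation}\label{low}
\|\bu\|_{L^2}+|\zeta|_{L^2}\lesssim\alpha\nu^{6/5}=o(\alpha/k).
\end{equation}
By interpolation, $|\zeta|_{W^{1,\infty}}\lesssim|\zeta|_{L^2}^{1/2}|\zeta|_{H^4}^{1/2}\lesssim\alpha\nu^{3/5}=o(1)$. So~\eqref{low} holds on the whole of $[0,T/N]$.

Write $\theta=\theta^0+\tilde\theta$, with $\theta^0=\nu N^2\rho^0$. Then $D_t\tilde\theta=-\bu\cdot\gr\theta^0$ and $|\gr\theta^0|\lesssim N^2$. By~\eqref{low} and $\alpha\le N$,
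\begin{equation}\label{low2}
\|\tilde\theta\|_{L^2}=o(N^2/k).
\end{equation}

\smallskip\noindent\textbf{Step 3: growth of the packet.}
Let $\phi$ be bounded in $C^s$ and supported in the support of $\chi$. Integrating by parts $s$ times in $x_1$ and interpolating, we get
\begin{equation}\label{osc}
k^s\Big|\int fg\,\phi\,e^{ikx_1}\Big|\lesssim\|f\|_{L^2}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^2}.
\end{equation}
Note that $k^{-1}\gr\bpsi$ has the form $\phi e^{ikx_1}$. Define
\[
I=k^s\int\varrho\,\bu\cdot\bpsi,\qquad J=k^s\int\tilde\theta\,\psi^{d+1}.
\]
By~\eqref{osc} with $f=\varrho-1$, and because $\psi^1$ has amplitude $O(\nu^{1/10})$,
\begin{equation}\label{I}
I=k^s\int u^{d+1}\psi^{d+1}+o(\alpha).
\end{equation}
We test the momentum equation against $\bpsi$, which eliminates the pressure:
\[
I'=-J-k^s\int\theta^0\psi^{d+1}+k^s\int\varrho\,\bu\otimes\bu:\gr\bpsi=-J+o(\alpha N).
\]
Indeed, the first integral term is $O(\nu N^2)$, and the second is $o(\alpha^2)$ by~\eqref{osc} and~\eqref{low}. On the support of $\chi$, we have $\bu\cdot\gr\theta^0=N^2(u^{d+1}+\nu v\cdot\nabla\rho^0)$. Hence, by~\eqref{low}--\eqref{I},
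\[
J'=-k^s\int(\bu\cdot\gr\theta^0)\psi^{d+1}+k^s\int\tilde\theta\,\bu\cdot\gr\psi^{d+1}=-N^2I+o(\alpha N^2).
\]
Solving this system gives
\[
I(T/N)=I(0)\cosh T-N^{-1}J(0)\sinh T+o(\alpha).
\]
In case (i), $I(0)=0$ and $J(0)=\alpha N(\frac12+o(1))$. In case (ii), $J(0)=0$ and $I(0)=\alpha(\frac12+o(1))$. Thus $|I(T/N)|\ge\alpha(\frac12\sinh T-o(1))$.

On the other hand, \eqref{I} and $s$ integrations by parts give $|I|\le C_0\alpha K+o(\alpha)$, with $C_0$ independent of $K$ and $T$. For $c_0=1/(4C_0)$ and $\mu$ small, this is a contradiction.
\end{proof}

\appendix
\section{Product, trace and elliptic estimates}\label{app}
We use the standard product and composition rules in Sobolev spaces; see for instance~\cite[Appendix B]{Lannes}. In dimension $n$, the product maps $H^{\tau_1}\times H^{\tau_2}$ to $H^\tau$ if $\tau\le\tau_1\wedge\tau_2$, $\tau_1+\tau_2\ge0$ and $\tau_1+\tau_2-\tau>n/2$. By the tame product estimate, $Y^{\tau,\varsigma}$ is an algebra for $d/2<\tau\le\varsigma$, uniformly in $\nu$. Extending functions in $r$ and using Young's inequality in Fourier variables, we also have, for any $\vartheta>0$,
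\begin{equation}\label{aniso}
\|\nb f\|_{H^{k-1}}\le\vartheta\|f\|_{H^k}+C_\vartheta\|f\|_{H^{k,0}}.
\end{equation}

\begin{lemma}[Traces and extension]
For $\tau\ge0$, uniformly in $\nu\in(0,1]$,
\begin{gather}
|\fP f_\pm|_{H^\tau}\lesssim\|f\|_{L^2}+\|\grb f\|_{H^{\tau,0}},\label{tr1}\\
|f_\pm|_{\tau,\tau+\frac12}\lesssim\|(f,\partial_rf,\nu\nb f)\|_{H^{\tau,0}},\label{tr2}\\
\|e^{r\nu|D|}\phi\|_{H^{\tau+1}}+\|\grb e^{r\nu|D|}\phi\|_{H^\tau}\lesssim|\fP\phi|_{H^\tau}.\label{ext}
\end{gather}
If $\tau\ge1$, $\bF$ is a field on $S$ and $y=\nu^{-1}F^{d+1}$, then
\begin{equation}\label{flux}
|\fP^{-1}y_+|_{H^\tau}=|y_+|_{\tau-1,\tau-\frac12}\lesssim\|\bF\|_{H^\tau}+\|\grb\cdot\bF\|_{H^{\tau-1}}+|y_-|_{H^{\tau-1}}.
\end{equation}
\end{lemma}
\begin{proof}
On $(-1,0)$, we have $\sup|g|^2\lesssim\kappa\|g\|_{L^2}^2+\kappa^{-1}\|g'\|_{L^2}^2$ for $\kappa\ge1$. Apply this to the horizontal Fourier transform of $f$ with $\kappa=\langle\nu\xi\rangle$, and use $\nu\langle\xi\rangle\le\langle\nu\xi\rangle$. This gives~\eqref{tr1} and~\eqref{tr2}. For integer $\tau$, \eqref{ext} follows from $\int_{-1}^0e^{2r\nu|\xi|}dr\lesssim\langle\nu\xi\rangle^{-1}$; the general case follows by interpolation. For~\eqref{flux}, apply~\eqref{tr2} to $y$, using $\partial_ry=\grb\cdot\bF-\nb\cdot F^h$.
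\end{proof}

The next lemma is a variant of the elliptic estimates in~\cite[Chapter 2]{Lannes} and~\cite{BD}, with a Robin condition.

\begin{lemma}[Elliptic estimates]\label{lem:elliptic}
Let $k\ge3$ be an integer, and let $A$ be a symmetric matrix on $S$ with $A\ge1/K$ and $\|A-I\|_{H^k}\le K$. Let $c\in[0,1]$, and consider
\[
\bF=A\grb\Phi+\bff,\qquad\grb\cdot\bF=g,\qquad\nu^{-1}F_-^{d+1}=\gamma,\qquad\Phi_++c\,\nu^{-1}F_+^{d+1}=\phi.
\]
There is a unique variational solution $\Phi\in H^1(S)$. For real $1\le\tau\le k$, uniformly in $\nu$ and $c$,
\[
\|\grb\Phi\|_{H^\tau}+c^{-\frac12}|\fK_c\Phi_+|_{H^\tau}\le C_K\big(\|\bff\|_{H^\tau}+\|g\|_{H^{\tau-1}}+|\fP^{-1}\gamma|_{H^\tau}+c^{-\frac12}|\fK_c^{-1}\phi|_{H^\tau}\big).
\]
When $c=0$, we take $\phi=0$ and omit the two terms containing $c$. If $2\le\bar\tau\le k$, the estimate remains true for $\tau\le\bar\tau$ when $A$ is replaced by a matrix $A'$ with $\|A'-A\|_{H^{\bar\tau}}$ small enough, depending only on $K$, $k$ and $\bar\tau$.
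\end{lemma}
\begin{proof}
The variational formulation is
\[
\int_S(A\grb\Phi+\bff)\cdot\grb\Theta+c^{-1}\langle\Phi_+,\Theta_+\rangle=c^{-1}\langle\phi,\Theta_+\rangle-\langle\gamma,\Theta_-\rangle-\int_Sg\Theta.
\]
When $c=0$, we impose $\Phi_+=\Theta_+=0$ instead. By the Poincar\'e inequality and~\eqref{tr1}, the quadratic form controls
\[
\|\Phi\|_{L^2}^2+\|\grb\Phi\|_{L^2}^2+c^{-1}|\fK_c\Phi_+|_{L^2}^2+|\fP\Phi_-|_{L^2}^2.
\]
The Lax--Milgram theorem gives the solution, and the estimate for $\tau=0$ with $\|g\|_{L^2}$ on the right.

We now argue by induction on the integer $\tau=j\le k$; difference quotients justify the computation. Apply a horizontal derivative $\pb^I$ with $1\le|I|\le j$, and test against $\pb^I\Phi$. In the term containing $g$, move one derivative onto $\pb^I\Phi$. By the product rule,
\[
\|[\pb^I,A]\grb\Phi\|_{L^2}\le C_K\|\grb\Phi\|_{H^{j-1}},
\]
which is controlled by induction. This bounds $\|\grb\Phi\|_{H^{j,0}}$ and the boundary term.

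Let $\mathbf Y=\grb\Phi$. For $i\le d$ we have $\partial_rY^i=\nu\pb_iY^{d+1}$. We also have $\partial_rF^{d+1}=\nu(g-\nb\cdot F^h)$ and $A_{d+1,d+1}\ge1/K$. Therefore
\[
\|\partial_r\mathbf Y\|_{H^{j-1}}\le C_K\big(\|\nb\mathbf Y\|_{H^{j-1}}+\|\mathbf Y\|_{H^{j-1}}+\|\bff\|_{H^j}+\|g\|_{H^{j-1}}\big),
\]
and~\eqref{aniso} closes the induction. Real values of $\tau$ follow by interpolating the solution operator. For the last statement, include $(A'-A)\grb\Phi$ in $\bff$ and use a contraction argument.
\end{proof}

\end{document}
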